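# A short proof of the connection formulas for the Ablowitz–Segur solutions of the inhomogeneous Painlevé II equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of Dai and Hu on the real and purely imaginary Ablowitz–Segur solutions of $u''=2u^3+xu-\alpha$. It covers existence, absence of real poles, the asymptotics at both ends, and both connection formulas. The solutions are obtained from one linear integral equation with kernel $k\operatorname{Ai}+\sin(\pi\alpha)\operatorname{Gi}$, where $\operatorname{Gi}$ is Scorer's function. No Riemann–Hilbert problem and no earlier result on Painlevé equations is used.

## 1. Introduction

We consider the equation
$$u''=2u^3+xu-\alpha \tag{1}$$
in two cases:

- **(R)** $-\frac12<\alpha<\frac12$ and $-\cos\pi\alpha<k<\cos\pi\alpha$. Here we put $\iota=1$.
- **(I)** $\alpha,k\in i\mathbb R$. Here we put $\iota=i$.

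For $\alpha=k=0$ the solution is $u=0$, so we assume $(\alpha,k)\ne(0,0)$.

**Theorem.** *In both cases, (1) has a solution $u(x)=u(x;\alpha,k)$, with $u/\iota$ real on $\mathbb R$, that has the following properties.*

**(a)** *It has no poles on the real line.*

**(b)** *As $x\to+\infty$,*
$$u(x)=B(\alpha;x)+k\operatorname{Ai}(x)\bigl(1+O(x^{-3/4})\bigr),\qquad B(\alpha;x)\sim\frac\alpha x\sum_{n\ge0}\frac{a_n}{x^{3n}}, \tag{2}$$
*where $a_0=1$ and $a_{n+1}=(3n+1)(3n+2)a_n-2\alpha^2\sum_{j+l+m=n}a_ja_la_m$.*

**(c)** *As $x\to-\infty$,*
$$u(x)=\frac{d}{(-x)^{1/4}}\cos\Bigl(\frac23(-x)^{3/2}-\frac34d^2\ln(-x)+\phi\Bigr)+\frac\alpha x+O(|x|^{-7/4}). \tag{3}$$

**(d)** *The constants satisfy $d/\iota>0$ and*
$$d^2=-\frac1\pi\ln(\cos^2\pi\alpha-k^2), \tag{4}$$
$$\phi=-\frac32d^2\ln2+\arg\Gamma\Bigl(\frac{id^2}2\Bigr)-\frac\pi4+\arg\bigl(i\iota(k+i\sin\pi\alpha)\bigr)\pmod{2\pi}. \tag{5}$$

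This contains Theorems 2 and 3 of Dai and Hu [DH]:

- In case (R), the last term of (5) equals $-\arg(-\sin\pi\alpha-ik)$, which is their form.
- In case (I) they write (3) with a sine, so their phase is $\phi+\pi/2$. The last term then becomes their $-\arg(-ik+i\sinh(\pi i\alpha))$.
- They have $O(|x|^{-1})$ in place of the last two terms of (3).

Setting $k=0$ in (2) forces $B(\alpha;x)=u(x;\alpha,0)$, and this is how we define $B$. The constraint $j+l+m=n$ in the recurrence, omitted in the arXiv text of [DH], is the one dictated by (1).

### Previous work

For $\alpha=0$, Ablowitz and Segur [AS] obtained these solutions from a Marchenko equation with kernel $k\operatorname{Ai}$. That equation was analysed rigorously in [HM, CM]; see also [Be]. Proofs of both connection formulas for $\alpha=0$ include [DZ] and [BCLM].

For $\alpha\neq0$, the formulas in case (R) were found formally by McCoy and Tang [MT]. Kapaev [Ka] obtained them by the isomonodromy method, without detailed proofs. Its and Kapaev [IK] proved the asymptotics at $+\infty$ by nonlinear steepest descent.

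The full theorem is due to Dai and Hu [DH]. Their proof starts from the Riemann–Hilbert theory of (1) and quotes [IK] for $x\to+\infty$. It uses two vanishing lemmas and a second steepest descent analysis, with lens openings, a global parametrix and three local parametrices. Kokocki [Ko] made the parametrix at the origin explicit, and Dunst and Kokocki [DK] refined the asymptotics in the same framework. This is the only complete proof for $\alpha\ne0$ that I know of.

Among recent papers, [ILTZ] takes Kapaev's formulas as input. The paper [Si] uses real-axis Landau–Zener matching for a multivariable homogeneous equation, at a physical level of rigour.

### What is new

The contribution is the proof; I do not claim the sharper remainder in (3) as new. The proof rests on three observations.

1. The function $k\operatorname{Ai}+\sin(\pi\alpha)\operatorname{Gi}$ is a Marchenko kernel for (1). In case (R) its Fourier transform has constant modulus $(k^2+\sin^2\pi\alpha)^{1/2}$, which is less than $1$ exactly when $|k|<\cos\pi\alpha$. So a Neumann series gives the solution on the whole line.
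2. The same norm bound gives the exponentially small term in (2). It also gives an a priori estimate at $-\infty$, from which (3) follows by averaging.
3. Both connection formulas follow from one Landau–Zener crossing on the real axis and one test function applied to the integral equation. The singularity at spectral parameter $0$ never has to be analysed.

Several ingredients are classical. The integration-by-parts calculus for Hankel operators follows Pöppe [Pö] and Tracy–Widom [TW]. A different linear integral equation for Painlevé II appears in [FA]. System (18) below is that of Flaschka and Newell [FN]. Matching its WKB solutions with Weber functions is the idea of the isomonodromy method [IN].

### Notation and quoted facts

We write $L^2=L^2(0,\infty)$ and $\langle g_1,g_2\rangle=\int_0^\infty g_1g_2$, without conjugation. The Fourier transform is $\hat g(\lambda)=\int e^{i\lambda y}g(y)\,dy$, in the sense of tempered distributions. Functions on the half-line are extended by zero. We put
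$$\sigma=\sin\pi\alpha,\qquad r=k+i\sigma\ne0,\qquad \theta=\lambda^3/3+x\lambda .$$

We use the following facts [DLMF, §§9.5, 9.7, 9.12]:
$$\operatorname{Ai}(x)+i\operatorname{Gi}(x)=\frac1\pi\int_0^\infty e^{i\theta}d\lambda,\qquad \operatorname{Ai}''=x\operatorname{Ai},\qquad \operatorname{Gi}''=x\operatorname{Gi}-\frac1\pi .$$
Both functions are $O(|x|^{-1/4})$ as $x\to-\infty$. As $x\to+\infty$, we have $\operatorname{Ai}'/\operatorname{Ai}\sim-\sqrt x$ and $\operatorname{Gi}(x)=1/(\pi x)+O(x^{-4})$, and the last estimate may be differentiated any number of times. Textbook formulas for the hypergeometric and Weber functions are stated where they are used.

## 2. Construction of the solution

Let
$$F=k\operatorname{Ai}+\sigma\operatorname{Gi},\qquad\text{so that}\qquad F'''=xF'+F .$$
For fixed $x\in\mathbb R$ put
$$f(y)=F(x+y),\qquad (Hg)(y)=\int_0^\infty F(x+y+s)\,g(s)\,ds\quad(g\in L^2).$$
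If these formulas are read for all $y\in\mathbb R$, their Fourier transforms are
$$(k+i\sigma\operatorname{sgn}\lambda)\,e^{-i\theta}\qquad\text{and}\qquad(k+i\sigma\operatorname{sgn}\lambda)\,e^{-i\theta}\,\hat g(-\lambda). \tag{6}$$
We now restrict to $y\ge0$. Then $f\in L^2$, and $H$ is bounded on $L^2$ by Plancherel's theorem. In case (R), $\|H\|\le|r|<1$. In case (I), $H$ is skew-adjoint. In both cases,
$$\|(1\pm H)^{-1}\|\le C\qquad\text{for all }x\in\mathbb R. \tag{7}$$
Hence the system
$$P=f+HQ,\qquad Q=HP \tag{8}$$
has a unique solution in $L^2\times L^2$, given by $P\pm Q=(1\mp H)^{-1}f$. The functions $P/\iota$ and $Q$ are real.

**Regularity.** Write $\partial=\partial/\partial y$. Locally uniformly in $x$, we have $\partial^jf=O((1+y)^{-1-j})$. So $f$ is a smooth $L^2$-valued function of $x$. Also $H$ is smooth in operator norm, since its $x$-derivatives have Hilbert–Schmidt kernels. Thus $P,Q$ are smooth $L^2$-valued functions of $x$.

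By (8) and the Cauchy–Schwarz inequality, $P$ and $Q$ are smooth on $\mathbb R\times[0,\infty)$, and
$$\partial^jP,\ \partial^jQ=O(y^{-j-1/2})\qquad(y\to\infty).$$
Moreover $|y\,\partial Hg(y)|\le C_x\int_0^\infty|g(s)|(y+s)^{-1}ds$. So $y\,\partial P$ and $y\,\partial Q$ lie in $L^2$, by Hilbert's inequality. These bounds justify the integrations by parts below.

Define smooth functions on all of $\mathbb R$ by
$$u(x)=P|_{y=0}=F(x)+\langle f,Q\rangle,\qquad h(x)=Q|_{y=0}=\langle f,P\rangle. \tag{9}$$
Let $L=\partial^2-x-y$, and put
$$U=yQ+u\,\partial P-u^2Q-u'P,\qquad V=-LP+u\,\partial Q+u^2P+u'Q .$$

**Proposition 1.** *We have $h'=-u^2$. The function $\beta=xu+2u^3-u''$ is constant, and*
$$\partial U=\beta P,\qquad \partial V=\beta Q,\qquad U(0)=0,\qquad V(0)=\beta. \tag{10}$$

*Proof.* Let $\dot H$ be the operator with kernel $F'(x+y+s)$. On $L^2$ it equals both $dH/dx$ and $\partial H$. If $g$ is smooth, $g=O(y^{1/2})$ at infinity, and $\partial g\in L^2$, then integration by parts gives
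$$\dot Hg=-H\partial g-g(0)f. \tag{11}$$
Differentiating (8) and using (11), we get
$$Q_x=-uf+H(P_x-\partial P),\qquad P_x-\partial P=HQ_x .$$
This is (8) with $f$ replaced by $-uf$. By uniqueness,
$$Q_x=-uP,\qquad P_x=\partial P-uQ. \tag{12}$$
At $y=0$ this says that $h'=-u^2$ and $\partial P(0)=u'+uh$. It also lets us write
$$U=yQ+uP_x-u'P,\qquad V=(x+y+2u^2)P-P_{xx}.$$
Hence $U(0)=0$, $V(0)=\beta$, and $U_x=\beta P-uV$.

For $g\in\{P,Q\}$, integration by parts and the equation $F'''=xF'+F$ give
$$\begin{aligned}
\dot H(\partial g)&=-\partial\bigl[\partial Hg+g(0)f\bigr],\\
\dot H(yg)&=\partial LHg,\\
\dot H(Lg)&=\partial\bigl[yHg+g(0)\,\partial f-\partial g(0)\,f\bigr].
\end{aligned}$$
Insert $HP=Q$ and $HQ=P-f$, and use $\partial Lf=0$. This yields
$$\begin{aligned}
\dot HU&=\partial\bigl[LP-u(\partial Q+uf)-u^2(P-f)-u'Q\bigr]=-\partial V,\\
\dot HV&=\partial\bigl[-yQ-u\,\partial f+(u'+uh)f-u(\partial P-\partial f+hf)+u^2Q+u'(P-f)\bigr]=-\partial U .
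\end{aligned}$$
By (11), these identities read $\partial V=H\partial U$ and $\partial U=\beta f+H\partial V$. Since $\partial U,\partial V\in L^2$, uniqueness in (8) gives (10).

Finally, apply $\partial$ to $U_x=\beta P-uV$. By (10) and (12),
$$(\beta P)_x=\beta(\partial P-uQ)=\beta P_x .$$
Thus $\beta'P=0$. Since $F$ is analytic and not identically zero, $f\ne0$ and so $P\ne0$ for every $x$. Therefore $\beta'=0$. ∎

## 3. The limit $x\to+\infty$: proof of (a) and (b)

### The constant $\beta$ equals $\alpha$

The functions $xP(xy)$ and $xQ(xy)$ solve (8) with source $\tilde f(y)$ and kernel $\tilde f(y+s)$, where
$$\tilde f(y)=xF(x+xy)=\frac{\sigma}{\pi(1+y)}+O\bigl(x^{-3}(1+y)^{-4}\bigr).$$
The rescaled operators are unitarily equivalent to $H$, so they satisfy (7). They converge in norm, since the error term is small in Hilbert–Schmidt norm. By (9), it follows that $xu(x)\to\frac12(K_+(0)+K_-(0))$, where $K_\pm$ are the unique $L^2$ solutions of
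$$K_\pm(y)=\frac\sigma\pi\Bigl(\frac1{1+y}\pm\int_0^\infty\frac{K_\pm(s)}{1+y+s}\,ds\Bigr). \tag{13}$$

This is a form of Mehler's integral equation, and it can be solved explicitly. Let $G_\alpha(w)={}_2F_1(-\alpha,1+\alpha;1;w)$. This function is analytic off $[1,\infty)$, at most logarithmic at $1$, and $O(|w|^{\operatorname{Re}\alpha})$ at infinity. Its jump is
$$G_\alpha(w+i0)-G_\alpha(w-i0)=-2i\sigma\,G_\alpha(1-w)\qquad(w>1);$$
see [DLMF, (15.2.3) and §15.8]. Put $W_\alpha(y)=G_\alpha(-y)$. Cauchy's formula for the derivative gives
$$W_\alpha'(y)=\frac\sigma\pi\int_0^\infty\frac{W_\alpha(s)}{(1+y+s)^2}\,ds .$$
We have $W_\alpha(0)=1$, and $W_{\pm\alpha}'\in L^2$ because $|\operatorname{Re}\alpha|<\frac12$. One integration by parts therefore shows that $K_\pm=\pm W'_{\pm\alpha}$ solves (13).

Hence $K_\pm(0)=\alpha(1\pm\alpha)$, and $xu(x)\to\alpha$. It follows that $u''\to\alpha-\beta$. Since $u\to0$, we must have $\beta=\alpha$. So $u$ is a smooth solution of (1) on all of $\mathbb R$, which proves (a).

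### The power series

The recurrence for $a_n$ says that the series in (2) solves (1) formally. Let $u_N$ be the sum of its first $N\ge1$ terms. The real function $v=(u-u_N)/\iota$ tends to $0$ and satisfies
$$v''=bv+O(x^{-3N}),\qquad b=x+2(u^2+uu_N+u_N^2)=x+o(1),$$
with $b$ real. Choose $x_0$ large and then $C$ large. Each of the functions $\omega=Cx^{-3N-1}\pm v$ is then positive at $x_0$, tends to $0$, and satisfies $\omega''<b\,\omega$ on $[x_0,\infty)$. Such a function cannot have a negative minimum. Hence $|v|\le Cx^{-3N-1}$. Taking $k=0$ gives the expansion of $B$.

### The exponentially small term

By (9),
$$u=F(x)+\tfrac12\bigl\langle f,\bigl[(1-H)^{-1}-(1+H)^{-1}\bigr]f\bigr\rangle .$$
Let $f_0,H_0$ correspond to the parameters $(\alpha,0)$. For large $x$ we have $0<\operatorname{Ai}(x+y)\le\operatorname{Ai}(x)e^{-y\sqrt x/2}$. Therefore
$$\|f\|+\|f_0\|=O(x^{-1/2}),\qquad\|f-f_0\|=O\bigl(|k|x^{-1/4}\operatorname{Ai}(x)\bigr),\qquad\|H-H_0\|=O\bigl(|k|x^{-1/2}\operatorname{Ai}(x)\bigr),$$
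where the last bound comes from the Hilbert–Schmidt norm. The resolvent identity and (7) now give
$$u(x;\alpha,k)-u(x;\alpha,0)=k\operatorname{Ai}(x)\bigl(1+O(x^{-3/4})\bigr).$$
This proves (b).

## 4. The limit $x\to-\infty$: proof of (c)

From now on, $X=-x\to+\infty$ and $t=X^{3/2}$.

### An a priori bound

We have $\|f\|^2=\int_x^\infty|F|^2=O(X^{1/2})$. By (7) and (9),
$$\|P\|+\|Q\|=O(X^{1/4}),\qquad h=O(X^{1/2}). \tag{14}$$
By (1), the function $u'^2-xu^2-u^4+2\alpha u$ has derivative $-u^2=h'$. Hence
$$u'^2+Xu^2-u^4+2\alpha u=O(X^{1/2}). \tag{15}$$

In case (I), the first three terms have the same sign. In case (R), (15) rules out $u^2=X/2$ for large $X$. The inequality $u^2>X/2$ cannot hold for all large $X$, because $h'=-u^2$ and $h=O(X^{1/2})$. By continuity, $u^2<X/2$ eventually, and then $Xu^2-u^4\ge Xu^2/2$.

Since $|2\alpha u|\le X|u|^2/4+O(1/X)$, in both cases we obtain
$$u=O(X^{-1/4}),\qquad u'=O(X^{1/4}).$$

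### Averaging

Put $\tau=2t/3$ and $u=\alpha/x+\iota X^{-1/4}w(\tau)$. Then $w$ and $\dot w=dw/d\tau$ are real and bounded. Equation (1) becomes
$$\ddot w+w=\frac{4\iota^2}{3\tau}w^3+c\,\tau^{-3/2}w^2+O(\tau^{-2}),$$
with a constant $c$.

Let $Z=(w-i\dot w)e^{-i\tau}$. Then $w=\operatorname{Re}(Ze^{i\tau})$ and $\dot Z=-i(\ddot w+w)e^{-i\tau}=O(1/\tau)$. Expanding $w^3$ and $w^2$, we find that $\dot Z$ is the sum of

- the resonant term $-i\iota^2|Z|^2Z/(2\tau)$;
- finitely many constant multiples of $\tau^{-n}Z^j\bar Z^le^{im\tau}$, with $n\in\{1,\frac32\}$ and $m\neq0$;
- a remainder $O(\tau^{-2})$.

Up to $O(\tau^{-2})$, each oscillating term is the derivative of itself divided by $im$. Subtracting these primitives from $Z$, we obtain $Y=Z+O(1/\tau)$ with
$$\dot Y=-\frac{i\iota^2}{2\tau}|Y|^2Y+O(\tau^{-2}). \tag{16}$$
It follows that $\frac d{d\tau}|Y|^2=O(\tau^{-2})$, so $|Y|^2=\rho^2+O(1/\tau)$ for some $\rho\ge0$. Set
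$$d=\iota\rho,\qquad\nu=d^2/2\in\mathbb R .$$
Then $\frac d{d\tau}(\tau^{i\nu}Y)=O(\tau^{-2})$. Hence $\tau^{i\nu}Y=Y_\infty+O(1/\tau)$, with $|Y_\infty|=\rho$. Returning to $u$, we get a real constant $\phi$ such that
$$u=dX^{-1/4}\cos\Theta+\frac\alpha x+O(X^{-7/4}),\qquad u'=dX^{1/4}\sin\Theta+O(X^{-5/4}), \tag{17}$$
where $\Theta=\frac23t-\nu\ln t+\phi$. This proves (c).

## 5. The connection formulas: proof of (d)

We need the classical Landau–Zener formula [Ze], including its phase.

**Lemma 2.** *Let $\gamma^2=\nu\in\mathbb R$. Suppose that $\eta(\zeta)$ solves*
$$\eta_1'=-\gamma\eta_2,\qquad\eta_2'=-i\zeta\eta_2-\gamma\eta_1,$$
*and that $(\zeta^{i\nu}\eta_1,\eta_2)\to(1,0)$ as $\zeta\to+\infty$. Then, as $\zeta\to-\infty$,*
$$|\zeta|^{i\nu}\eta_1\to e^{\pi\nu},\qquad|\zeta|^{-i\nu}e^{i\zeta^2/2}\eta_2\to\frac{\sqrt{2\pi}\,\gamma\,e^{i\pi/4}e^{\pi\nu/2}}{\Gamma(1+i\nu)} .$$

*Proof.* Weber's function $D_a$ has the following properties [WW, §§16.5–16.61]. It satisfies
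$$(e^{s^2/4}D_a)'=ae^{s^2/4}D_{a-1},\qquad(e^{-s^2/4}D_{a-1})'=-e^{-s^2/4}D_a .$$
As $s\to\infty$ with $\arg s=-\pi/4$, we have $D_a(s)=s^ae^{-s^2/4}(1+O(s^{-2}))$. For $\arg s=3\pi/4$ one must add the term
$$-\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{i\pi a}s^{-a-1}e^{s^2/4}\bigl(1+O(s^{-2})\bigr).$$
Hence, with $s=e^{-i\pi/4}\zeta$, the vector
$$e^{\pi\nu/4}e^{-i\zeta^2/4}\bigl(D_{-i\nu}(s),\ \gamma e^{i\pi/4}D_{-i\nu-1}(s)\bigr)$$
is a solution with the stated limits at both ends. Its Wronskian with $\eta$ has constant modulus and tends to $0$ at $+\infty$. So the two solutions are proportional, and by the normalisation they are equal. ∎

Put $\psi_1=1+\hat Q$ and $\psi_2=\hat P$. We use the rules $\widehat{\partial g}=-i\lambda\hat g-g(0)$ and $\widehat{yg}=-i\partial_\lambda\hat g$. Since $\partial P,\partial Q\in L^1$, the first rule gives $\psi\to(1,0)$ as $\lambda\to+\infty$. Together with $\partial P(0)=u'+uh$, the rules also give
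$$\begin{aligned}
\hat U&=-i\partial_\lambda\psi_1-u^2\psi_1-(u'+i\lambda u)\psi_2,\\
\hat V&=-i\partial_\lambda\psi_2+(\lambda^2+x+u^2)\psi_2+(u'-i\lambda u)\psi_1 .
\end{aligned}$$
By (10), $\hat U=i\alpha\psi_2/\lambda$ and $\hat V=i\alpha\psi_1/\lambda$ for $\lambda>0$. This is a linear differential system with smooth coefficients, so $\psi$ solves it classically.

Rescale by $\lambda=\sqrt X\,z$, and put $p=X^{1/4}u$ and $q=X^{-1/4}u'$. With primes now denoting $d/dz$, the system reads
$$\psi_1'=ip^2\psi_1-\sqrt t\,g_-\psi_2,\qquad\psi_2'=-i\Omega\psi_2-\sqrt t\,g_+\psi_1, \tag{18}$$
where
$$\Omega=t(z^2-1)+p^2,\qquad g_\pm=zp\pm iq+\frac{\alpha}{z\sqrt t}.$$
Also $\theta=t(z^3/3-z)$. By (17),
$$p\pm iq=de^{\pm i\Theta}+O(t^{-1/2}). \tag{19}$$

We use (18) only for $z\ge\frac12$. We follow the amplitude vector
$$A(z)=\bigl(\delta^{-1}\psi_1,\ \delta e^{i\theta}\psi_2\bigr),\qquad\delta(z)=\Bigl|\frac{z+1}{z-1}\Bigr|^{i\nu},$$
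from $A(+\infty)=(1,0)$ across the point $z=1$. Note that $|\delta|=1$.

### Step 1. Away from $z=1$, the amplitude is nearly constant

Fix a large $R$, and consider the two intervals on which $z\ge\frac12$ and $|z-1|\ge R/\sqrt{2t}$. All implied constants in this step are independent of $R$, $t$ and $z$. Put
$$n_\pm=\pm\frac{i\sqrt t\,g_\pm}\Omega,\qquad\mu=p^2-\frac{t\,g_+g_-}\Omega,\qquad\chi_1=\psi_1-n_-\psi_2,\qquad\chi_2=\psi_2-n_+\psi_1 .$$
Substitution in (18) gives the exact identities
$$\chi_1'=i\mu\psi_1-n_-'\psi_2,\qquad\chi_2'+i\theta'\chi_2=-i\mu\psi_2-n_+'\psi_1 .$$

Let $\varepsilon(z)=t^{-1/2}(z-1)^{-2}$. Its integral over either interval is $O(1/R)$. On these intervals,
$$\Omega=t(z^2-1)\bigl(1+O(t^{-1/2})\bigr),\qquad g_+g_-=z^2p^2+q^2+O(t^{-1/2}).$$
Using (19), we get
$$n_\pm=O\bigl(t^{-1/2}|z-1|^{-1}\bigr)=O(1/R),\qquad n_\pm'=O(\varepsilon),\qquad i\mu=-\frac{id^2}{z^2-1}+O(\varepsilon)=\frac{\delta'}\delta+O(\varepsilon).$$
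So the vector $\tilde A=(\delta^{-1}\chi_1,\delta e^{i\theta}\chi_2)$ satisfies $\tilde A=A+O(|A|/R)$ and $|\tilde A'|\le C\varepsilon|\tilde A|$. By Gronwall's inequality,
$$A(z_1)=A(z_2)+O\bigl(|A(z_2)|/R\bigr) \tag{20}$$
whenever $z_1,z_2$ lie in the same interval. In particular, $A=(1,0)+O(1/R)$ on the right-hand interval.

### Step 2. Crossing $z=1$

Put $z=1+\zeta/\sqrt{2t}$ and $\eta=(8t)^{-i\nu/2}(\psi_1,e^{-i\Theta}\psi_2)$. By (18) and (19), $\eta(\zeta)$ solves a linear system whose coefficients converge, locally uniformly in $\zeta$, to those of Lemma 2 with $\gamma=d/\sqrt2$.

For fixed $\zeta\neq0$ we have $\theta=-\frac23t+\frac12\zeta^2+o(1)$ and $\delta=(8t)^{i\nu/2}|\zeta|^{-i\nu}(1+o(1))$. Hence
$$A=\bigl(|\zeta|^{i\nu}\eta_1,\ 8^{i\nu}e^{i\phi}|\zeta|^{-i\nu}e^{i\zeta^2/2}\eta_2\bigr)+o(|\eta|). \tag{21}$$

By Step 1, $\eta$ stays bounded at a fixed large $\zeta$. So every sequence $x\to-\infty$ has a subsequence along which $\eta$ converges locally uniformly to a solution of the system in Lemma 2. Apply Step 1 and (21) at $\zeta=R$, for every large $R$. This shows that the limit satisfies the hypothesis of the lemma at $+\infty$.

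Now apply (21) at $\zeta=-R$ and (20) on the left-hand interval. Let $x\to-\infty$ along the subsequence, and then let $R\to\infty$. Lemma 2 gives
$$A(z)\to(A_1^\infty,A_2^\infty)=\Bigl(e^{\pi\nu},\ \frac{\sqrt\pi\,d\;8^{i\nu}e^{i(\phi+\pi/4)}e^{\pi\nu/2}}{\Gamma(1+i\nu)}\Bigr), \tag{22}$$
uniformly for $\frac12\le z\le\frac34$. The limit does not depend on the subsequence, so (22) holds as $x\to-\infty$.

### Step 3. The integral equation forces $A_2^\infty=rA_1^\infty$

For $y\in\mathbb R$ let
$$E(y)=F(x+y)+\int_0^\infty F(x+y+s)Q(s)\,ds-P(y),$$
with $P$ extended by zero. By (8), $E(y)=0$ for $y>0$. By (14) and the Cauchy–Schwarz inequality, $|E(y)|\le C(X+|y|)^{1/2}$ for $y<0$. Since $Q$ is real, (6) gives, for $\lambda>0$,
$$\hat E=re^{-i\theta}\,\overline{\psi_1}-\psi_2=\delta^{-1}e^{-i\theta}\bigl(r\overline{A_1}-A_2\bigr). \tag{23}$$

We test $E$ against a wave packet centred far inside the region where $E$ vanishes. Take $\kappa\in C_c^\infty(\mathbb R)$ with $\int\kappa=1$. Put $\lambda_0=\frac23\sqrt X$ and $y_0=X-\lambda_0^2=\frac59X$. Then
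$$\int\hat E\Bigl(\lambda_0+\frac\xi{\sqrt X}\Bigr)e^{-iy_0\xi/\sqrt X}\kappa(\xi)\,d\xi=\int_{-\infty}^0E(y)\,e^{i\lambda_0y}\,\hat\kappa\Bigl(\frac{y-y_0}{\sqrt X}\Bigr)dy .$$
On the right, $|y-y_0|\ge\frac12(X+|y|)$ and $\hat\kappa(s)=O(s^{-4})$. So the right side is $O(X^{-1/2})$.

On the left, for $\xi$ in the support of $\kappa$,
$$\theta\bigl(\lambda_0+\xi/\sqrt X\bigr)=\theta(\lambda_0)-y_0\xi/\sqrt X+O(X^{-1/2}).$$
By (22) and (23), the modulus of the left side therefore tends to $|re^{\pi\nu}-A_2^\infty|$. This number must be zero. That is,
$$\boxed{\;k+i\sin\pi\alpha=\frac{\sqrt\pi\,d\;8^{i\nu}\,e^{-\pi\nu/2}}{\Gamma(1+i\nu)}\;e^{i(\phi+\pi/4)},\qquad\nu=\frac{d^2}2.\;} \tag{24}$$

### Conclusion

Since $r\ne0$, (24) shows that $d\ne0$, so $d/\iota>0$. In both cases we have $|r|^2=\iota^2(k^2+\sigma^2)$ and $|d|^2=2\iota^2\nu$. Also $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$. Taking squared moduli in (24) gives
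$$k^2+\sin^2\pi\alpha=1-e^{-\pi d^2},$$
which is (4). Taking arguments in (24), and using $\Gamma(1+i\nu)=\frac i2d^2\,\Gamma(i\nu)$, gives (5). The theorem is proved. ∎

**Remark.** The solutions constructed here are the same functions as those of [DH]. Indeed, a solution with $u/\iota$ real is determined by the leading term of (3), with $d\ne0$, as follows.

Such a solution has $u=O(X^{-1/4})$ and $u''=O(X^{3/4})$, hence $u'=O(X^{1/4})$. So the averaging of Section 4 applies to it. For large $\tau$, the map $Z\mapsto Y$ is a near-identity change of variable on bounded sets, and the remainder in (16) has Lipschitz constant $O(\tau^{-2})$ in $Y$.

For two solutions with the same $Y_\infty$, the function $\Delta=\tau^{i\nu}(Y-\tilde Y)/Y_\infty$ therefore tends to $0$ and satisfies
$$\dot\Delta=-2i\nu\tau^{-1}\operatorname{Re}\Delta+O(\tau^{-2}|\Delta|).$$
Integrate first the real part and then the imaginary part from infinity. This gives $\sup_{\tau\ge T}|\Delta|\le CT^{-1}\sup_{\tau\ge T}|\Delta|$, so $\Delta=0$.
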